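\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Tight closure over locally excellent rings]{Tight closure does not persist over locally excellent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tight closure is known to persist along every homomorphism from a locally excellent ring to a local ring. We show that this fails when the target is not local. In each prime characteristic we construct a Noetherian domain $R$, all of whose local rings are essentially of finite type over fields, and a prime element $c$ such that tight closure does not persist from $R$ to $R/cR$. The same example shows that membership in a tight closure cannot be tested locally. We also construct a three-dimensional local Nagata domain with an $F$-regular quotient to which tight closure does not persist.
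\end{abstract}

\maketitle

\section{Introduction}

When Hochster and Huneke introduced tight closure in \cite{HH1}, they defined it in every Noetherian ring of prime characteristic $p$. In a domain $R$, an element $y$ belongs to the {\it tight closure} $I^*$ of an ideal $I$ if there is a nonzero $d\in R$, called a {\it multiplier}, such that $dy^q\in I^{[q]}$ for all large powers $q$ of $p$. Tight closure {\it persists} along a homomorphism $R\to S$ if $I^*S\subseteq (IS)^*$ for all $I$. Many applications depend on this property. It does not follow formally from the definition, since every multiplier may map to zero.

Hochster and Huneke proved persistence when $R$ is essentially of finite type over an excellent local ring. They also proved it when $R$ is only locally excellent, provided that $S$ is local or has a locally stable test element; see \cite[Theorem 6.24]{HH2} and \cite[Theorem 2.3]{Hu}. Some hypothesis on the local rings is needed. Loepp and Rotthaus \cite{LR} showed that tight closure need not commute with completion. In 2010 Heitmann \cite{Hei} announced a non-excellent local domain $R$ for which tight closure does not persist to a quotient $R/xR$, a ring in which colon-capturing also fails. (We know this work only from its abstract.)

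These results leave two related questions which, as far as we know, have not been answered. Does tight closure persist along every homomorphism out of a locally excellent ring? And if $y\in (IS_\p)^*$ for every prime $\p$ of $S$, must $y\in I^*$? By the theorem of Hochster and Huneke, a positive answer to the second would give a positive answer to the first. No example made of local rings can decide either.

The main purpose of this article is to answer both questions in the negative. In Theorem~\ref{main} we construct, for every $p$, a Noetherian domain $R$ of finite dimension whose local rings are essentially of finite type over fields, a quotient domain $S=R/cR$, and an element $y\in I^*$ whose image lies in $(IS_\p)^*$ for every $\p$ but not in $(IS)^*$.

The construction has two parts. In Section 3 we give a family of modules over the affine line, with elements that lie in the tight closure of zero generically but not in infinitely many special fibers. Brenner and Monsky \cite{BM} discovered this behavior in characteristic $2$. We need more precise information. In each bad fiber, a certain linear combination of two such elements stays in the tight closure, and the coefficient of this combination does not depend algebraically on the fiber. In Section 4 we place a carefully chosen singularity over each of the resulting points, by a variant of a method of Hochster \cite{Ho}. The two parts are combined in Section 5.

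The only axiom of excellence that this ring lacks is the openness of regular loci. Section 6 gives a complementary example that lacks only the regularity of formal fibers. It is a three-dimensional Cohen--Macaulay local Nagata domain $R$, and the quotient $R/cR$ to which tight closure fails to persist is $F$-regular (Theorem~\ref{local}). Three is the smallest dimension in which persistence can fail. We do not address persistence for excellent rings.

\medskip

Rings are commutative with identity and have prime characteristic $p$, and $q$ always denotes a power of $p$. A Noetherian ring is {\it J-2} if its finitely generated algebras have open regular loci. It is {\it excellent} if in addition it is universally catenary and its local rings have geometrically regular formal fibers, and it is {\it locally excellent} if its local rings are excellent. It is {\it $F$-regular} if every ideal in each of its localizations is tightly closed.

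\section{Preliminaries on Frobenius powers}

Our example appears first as a cohomology class. The following remarks convert such a class into an element of a finitely generated module, and then into an element of a ring.

\smallskip

{\bf (2.1)} {\it Modules.} For an $S$-module $M$, let $M^{(q)}$ be its base change along the $q$th power map of $S$, and let $\omega^q\in M^{(q)}$ be the image of $\omega\in M$. We use the same notation for sheaves and homomorphisms. If $M$ is presented by a matrix $P$, then $M^{(q)}$ is presented by the matrix $P^{[q]}$ of $q$th powers of its entries. The construction commutes with base change and with tensor products.

\smallskip

{\bf (2.2)} {\it From modules to ideals.} Let $M=S^r/N$, and identify $S^r$ with the linear forms in $S[Z]=S[Z_1,\dots,Z_r]$. Let $y$ be a linear form representing $\omega\in M$, and set
$$I=NS[Z]+(Z_1,\dots,Z_r)^2.$$
The ideal $I^{[q]}$ is extended from an ideal of $S[Z_1^q,\dots,Z_r^q]$ whose quotient is $S\oplus M^{(q)}$. Moreover $S[Z]$ is free over this subring on the monomials with all exponents less than $q$. Hence, {\it if $d\in S[Z]$ has degree less than $q$, then $dy^q\in I^{[q]}$ if and only if every coefficient of $d$ annihilates $\omega^q$.} The formation of $I$ and $y$ commutes with base change in $S$.

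\smallskip

{\bf (2.3)} {\it From cohomology to modules.} Let $X,Y$ be a regular sequence in a Noetherian ring $S$, and let $\UU=\Spec S_X\cup\Spec S_Y$. For a coherent sheaf $G$ on $\UU$ we compute $H^1(G)$ from this covering, and we write $[g]$ for the class of a section $g$ over $\Spec S_{XY}$. Frobenius acts by $[g]^q=[g^q]\in H^1(G^{(q)})$.

Let $N$ be a finitely generated module whose associated sheaf $G$ on $\UU$ is locally free. Since $N_X$ and $N_Y$ are projective, there is a $j$ such that multiplication by $X^j$ and by $Y^j$ on $N$ each factor through a finite free module. Set $M=N/(X^{j+1},Y^{j+1})N$. For $n\in N$, let $\bar n\in M$ be the class of $(XY)^jn$. Division by $(XY)^{(j+1)q}$ defines a linear map
$$\iota_q:M^{(q)}\to H^1(G^{(q)}),\qquad \iota_q(\bar n^q)=[n/(XY)]^q.$$
We claim that {\it for $d\in S$, if $\iota_q(d\bar n^q)=0$, then $d\bar n^q=0$.}

Write $dn^q/(XY)^q=g_X+g_Y$, with $g_X$ and $g_Y$ defined on the two charts. The sections $dn^q/X^q-Y^qg_X$ and $Y^qg_Y$ glue to a global section $n_1$ of $G^{(q)}$. Defining $n_2$ symmetrically, we have $dn^q=X^qn_1+Y^qn_2$ on $\UU$. Since $H^0(\OO_\UU)=S$, the factorizations through free modules give maps $\rho_X,\rho_Y:H^0(G^{(q)})\to N^{(q)}$. Their composites with the restriction map, in either order, are multiplication by $X^{jq}$ and $Y^{jq}$ respectively. Thus $Y^{jq}\rho_X=X^{jq}\rho_Y$, and in $N^{(q)}$ we have
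$$(XY)^{jq}dn^q=Y^{jq}\rho_X(X^qn_1+Y^qn_2)=X^{(j+1)q}\rho_Y(n_1)+Y^{(j+1)q}\rho_X(n_2).$$
This proves the claim.

\section{A family of modules over the affine line}

In this section $k$ is an algebraically closed field, $s,t\in k$ are algebraically independent over $\Fp$, and $Q\geq7$ is a fixed power of $p$. In the polynomial ring $k[x,y]$ set
\begin{gather*}
L_1=y,\quad L_2=x,\quad L_3=y-x,\quad L_4=y-tx,\quad \Pi=L_1L_2L_3L_4,\\
X=y-sx,\quad Y=x,\quad h=X^{Q-1}Y^{Q-3}+X^{Q-4}Y^{Q}.
\end{gather*}
Then $\Pi\equiv\pi Y^4\pmod X$, where $\pi=s(s-1)(s-t)\neq0$. We work over the ring
$$D=k[x,y,z,a]/(z^{Q+1}-\Pi,\ a^{Q-1}-zh).$$
It is free over $k[X,Y]=k[x,y]$ on the elements $z^ia^j$ with $0\le i\le Q$ and $0\le j\le Q-2$. In any residue field of $D\otimes_{k[x,y]} k(x,y)$, an extension of the $y$-adic valuation gives $a$ the value $1/(Q^2-1)$, because $y\nmid h$. Such a field therefore has degree $Q^2-1$, and so $D$ is a domain.

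\begin{lem}\label{zeta}
On $\Spec D_X\cup\Spec D_Y$, let $\zeta=[az/(XY^2)]\in H^1(\OO)$. If $n\geq 1$ and $q=Q^{2i}>nQ^2$, then $d\zeta^q\neq0$ for every nonzero $d\in k[X,Y]$ of degree at most $n$.
\end{lem}

\begin{proof}
Write $q=1+r(Q^2-1)$, so that $r\ge n$. We have $(az)^q=az\,\Phi^r$, where $\Phi=\Pi^Qh^{Q+1}$. Since $az$ belongs to a basis of $D$, it suffices to show that $d\Phi^r\notin(X^q,Y^{2q})k[X,Y]$.

Order monomials first by the exponent of $X$ and then by that of $Y$. The least monomial of $\Phi$ is $X^{Q^2-3Q-4}Y^{Q^2+5Q}$. In the least monomial of $d\Phi^r$, the exponent of $X$ is therefore at most $r(Q^2-3Q-3)<q$. The exponent of $Y$ is at most $r(Q^2+5Q+1)$, which is less than $2q$ because $Q\geq7$.
\end{proof}

Now let $\Lambda$ be a finitely generated $k$-algebra, and form $\UU$ as in (2.3) for the ring $D\otimes_k\Lambda$. For $U\in\Lambda$ consider the column vectors
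$$\ell_1=(1,0),\quad \ell_2=(0,1),\quad \ell_3=(1,1),\quad \ell_4=(1,U).$$
Let $\UU_i$ be the open set on which $L_j$ is invertible for all $j\ne i$. These four sets cover $\UU$. On $\UU_i$ the element $L_i$ is a unit multiple of $z^{Q+1}$, and on the overlaps $z$ is invertible. Hence for each $b\geq0$ there is a locally free subsheaf $G(U,b)$ of $\OO[1/z]^2$ given by
$$G(U,b)=\OO^2+\OO z^{-b}\ell_i\quad\text{on }\UU_i.$$
Its formation commutes with base change in $\Lambda$, and $G(U,b)^{(q)}=G(U^q,qb)$. For $w\in\Lambda^2$ and $e\geq0$ define
$$\xi_e(w)=[a^{Q^e}w/(XY)^{Q^e}]\in H^1(\OO^2).$$
We use the same symbol for the image of this class in any $H^1(G(U,b))$. The map $\xi_e$ is $\Lambda$-linear, and $\xi_e(w)^Q=\xi_{e+1}(w^{[Q]})$. Since $a^Q=azh$, we have
\begin{equation}\label{xi}
X\xi_0(w)=0\qquad\text{and}\qquad \xi_1(w)=[azw/(XY^3)].
\end{equation}

We compare these sheaves by means of the matrix
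$$\theta_U=\begin{pmatrix}
U(t-1)xy & x\big((U-t)y-t(U-1)x\big)\\
Uy\big((U-1)y-(U-t)x\big) & -U(t-1)xy
\end{pmatrix}.$$
(This is the familiar Higgs field of a rank two parabolic bundle on the line with four marked points.) Direct calculation gives
\begin{equation}\label{theta}
\theta_U\ell_i\equiv0\pmod{L_i},\qquad \theta_U^2=\delta(U)\Pi\cdot\mathrm{Id},\qquad \delta(U)=U(U-1)(U-t).
\end{equation}
Let $C(U)$ be $\pi^{-1}$ times the value of $\theta_U$ at $(x,y)=(1,s)$. Then $\theta_U\equiv\pi Y^2C(U)\pmod X$ and $\det C(U)=-\delta(U)/\pi$.

\begin{lem}\label{recursion}
Let $u\in\Lambda$, and define matrices by $P_0=\mathrm{Id}$ and $P_e=P_{e-1}^{[Q]}C(u^{Q^e})$. For each $q=Q^e$ there is a homomorphism $\Psi_e:G(u^q,1)\to G(u^q,q)$ such that for all $w\in\Lambda^2$,
$$\Psi_e(\xi_0(w))=\xi_e(P_ew)\qquad\text{and}\qquad \Psi_e^{(Q)}(\xi_1(w))=\xi_{e+1}(P_e^{[Q]}w).$$
In particular, $X\xi_e(P_ew)=0$. If $\delta(u^{Q^j})$ is a unit for $1\le j\le e$, then $\Psi_e$ is an isomorphism.
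\end{lem}

\begin{proof}
The second formula follows from the first by applying Frobenius to the two standard basis vectors and extending linearly.

Since $\theta_U$ has trace zero and kills $\ell_i$ modulo $L_i$, its image lies in $\OO\ell_i+L_i\OO^2$. Together with \eqref{theta}, this shows that $z^{-b'}\theta_U$ maps $G(U,b)$ into $G(U,b')$ whenever $b+b'=Q+1$. In particular we have a map
$$\psi_U=z^{-Q}\theta_U:G(U,1)\to G(U,Q).$$
If $\delta(U)$ is a unit, then $\delta(U)^{-1}z^{-1}\theta_U$ is its inverse.

The class $\xi_0(w)$ is represented by $\pi^{-1}a\Pi w/(XY^5)$. Using \eqref{xi}, we obtain
$$\psi_U(\xi_0(w))=[\pi^{-1}az\,\theta_Uw/(XY^5)]=[az\,C(U)w/(XY^3)]=\xi_1(C(U)w).$$
The lemma now follows by induction, with $\Psi_0=\mathrm{Id}$ and $\Psi_e=\Psi_{e-1}^{(Q)}\circ\psi_{u^q}$.
\end{proof}

From now on $u$ is an indeterminate. The next proposition is all that we use from this section.

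\begin{prop}\label{family}
Let $\alpha_m=t^{1/Q^m}$ for $m\geq1$. There are a finitely generated $D[u]$-module $M$, elements $\mu,\nu\in M$, and scalars $\beta_m\in k$ such that the following hold for every $m\geq 1$.
\begin{itemize}
\item[(1)] For every power $q$ of $Q$, the elements $X(\mu+\beta_m\nu)^q$ and $(u-\alpha_m)^qX\nu^q$ vanish in $M^{(q)}\otimes_{k[u]}k[u]_{(u-\alpha_m)}$.
\item[(2)] Let $n\geq1$, and let $q=Q^{m+2i}$ with $Q^{2i}>nQ^2$. Then $d\nu^q$ is nonzero in $M^{(q)}/(u-\alpha_m)M^{(q)}$ for every nonzero $d\in k[X,Y]$ of degree at most $n$.
\item[(3)] The element $\gamma_m=\beta_m^{Q^m}$ satisfies $\Fp(s^p,t,\gamma_m)=\Fp(s,t)$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\Lambda=k[u]$. The sheaf $G(u,1)$ is associated to the module
$$N=D[u]^2+\sum_iD[u]\,z^{-1}(\Pi/L_i)\ell_i.$$
Form $M$ as in (2.3), and let $\mu=\overline{(a,0)}$ and $\nu=\overline{(0,a)}$. For $q=Q^e$, the map $\iota_q$ sends $\mu^q$ to $\xi_e(1,0)$ and $\nu^q$ to $\xi_e(0,1)$.

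Fix $m$, and write $\alpha=\alpha_m$ and $O=k[u]_{(u-\alpha)}$. Since $t$ is transcendental, $\delta(u^{Q^j})$ is a unit in $O$ for $j\neq m$. The element $\delta(u^{Q^m})$ is a unit multiple of $u^{Q^m}-t=(u-\alpha)^{Q^m}$.

The entries of $P_{m-1}^{[Q]}$ are polynomials in $U=u^{Q^m}$ over $\Fp(s^p,t)$. Its value at $U=t$ is thus an invertible matrix $P=(p_{ij})$ over $\Fp(s^p,t)$. Since $s$ does not belong to this field, we may define
$$\gamma_m=\frac{p_{21}+p_{22}s}{p_{11}+p_{12}s},\qquad \beta_m=\gamma_m^{1/Q^m}.$$
Statement (3) holds because this fractional linear transformation is invertible.

(1) By (2.3) and Lemma~\ref{recursion}, it suffices to show that for $q=Q^e$, both $(1,\beta_m^q)$ and $(u-\alpha)^q(0,1)$ lie in $P_eO^2$. If $e<m$, then $P_e$ is invertible over $O$ and there is nothing to prove. If $e\geq m$, then $P_e$ is the product of $P_m^{[Q^{e-m}]}$ and a matrix invertible over $O$. Its determinant is a unit multiple of $(u-\alpha)^q$, which takes care of the second vector. For the first vector it remains to show that $(1,\gamma_m)\in P_mO^2$.

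Regard $P_m$ as a matrix over the discrete valuation ring $k[U]_{(U-t)}\subseteq O$. Its determinant has a simple zero, so its cokernel has length one. Membership in its image can therefore be tested at $U=t$, where $P_m$ becomes $PC(t)$. Since
$$\theta_t=t(t-1)\begin{pmatrix}xy&-x^2\\ y^2&-xy\end{pmatrix},$$
the image of $PC(t)$ is spanned by $P\cdot(1,s)$. This vector is a nonzero multiple of $(1,\gamma_m)$.

(2) Specialize to $\Lambda=k$ and $u=\alpha$. In view of the map $\iota_q$, it suffices to show that $d\xi_{m+2i}(0,1)\neq0$ in $H^1(G(\alpha^q,q))$. By Lemma~\ref{recursion}, the map $\Psi_{m-1}^{(Q)}:G(t,Q)\to G(t,Q^m)$ is an isomorphism. Its inverse sends $\xi_m(0,1)$ to $\xi_1(w)$, where $w=(w_1,w_2)=P^{-1}\cdot(0,1)$. As $(0,1)$ is not proportional to $(1,\gamma_m)$, we have $w_2\neq sw_1$.

When $U=t$, the linear form $\lambda(g_1,g_2)=xg_2-yg_1$ takes $\ell_i$ to $\pm L_i$. Hence it defines a map $G(t,Q)\to\OO$, and \eqref{xi} gives $\lambda(\xi_1(w))=(w_2-sw_1)\zeta$. Pulling back by Frobenius, we obtain a map $G(\alpha^q,q)\to\OO$ that sends $\xi_{m+2i}(0,1)$ to a nonzero scalar multiple of $\zeta^{Q^{2i}}$. Now apply Lemma~\ref{zeta}.
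\end{proof}

\section{A locally excellent base ring}

We next construct the ring over which the family will be placed. The first step is a single singularity. There a prime element $c$ is a multiplier for an element $w$ and an ideal $(f,g)$, while many powers of $w$ remain nonzero modulo $(f,g,c)$.

\begin{lem}\label{singularity}
Let $n$ be a power of $p$, and let $B=k[f,g,w,c,T_1,T_2,T_3]$ be a polynomial ring over a field. Set $\Delta=fT_1(c-T_1)$. There is a finitely generated $k$-algebra $A$ with $B\subseteq A\subseteq B[1/\Delta]$ such that:
\begin{itemize}
\item[(1)] $cA$ is a prime ideal that does not contain $\Delta$.
\item[(2)] $w^n\in(f^n,g^n)A$, and $cw^q\in(f^q,g^q)A$ for all $q$.
\item[(3)] There is a $k[w]$-algebra homomorphism $A\to k[w]/(w^n)$ that kills $f$, $g$ and $c$.
\end{itemize}
\end{lem}

\begin{proof}
In $B[1/\Delta]$ set
$$\sigma_1=T_1,\quad \sigma_2=c-T_1,\quad b_2=\frac{T_2}{\sigma_1\sigma_2},\quad \tau=\frac{T_3}{\sigma_1\sigma_2},\quad b_1=\frac{w-gb_2}{f}.$$
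Together with $f$ and $g$, these elements generate the quotient field of $B$, so all seven are algebraically independent. Let $b_1'=b_1+\tau g$ and $b_2'=b_2-\tau f$. Then $w=fb_1+gb_2=fb_1'+gb_2'$. Consider the following subrings of $W=k[f,g,b_1,b_2,\tau]$:
$$V_1=k[f,g,b_1,b_2,\tau^n],\quad V_2=k[f,g,b_1',b_2',\tau^n],\quad V=k[f,g,w,b_1^n,b_2^n,\tau^n].$$
The ring $V$ has dimension five, so it is the hypersurface defined by the irreducible relation $w^n=f^nb_1^n+g^nb_2^n$ among its six generators. In particular $f,g$ is a regular sequence in $V$, and hence $V=V_f\cap V_g$.

We claim that $V_1\cap V_2=V$. The ring $W_f$ is a polynomial ring in $b_2,b_2'$ over $k[f^{\pm1},g,w]$. Its subalgebras $(V_1)_f$ and $(V_2)_f$ are generated by $b_2,(b_2')^n$ and by $b_2^n,b_2'$, respectively. Their intersection is generated by $b_2^n,(b_2')^n$, and so equals $V_f$. The same argument applies to $g$, and the claim follows.

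Now define
$$A=V\ \oplus\ \sigma_1V_1[\sigma_1]\ \oplus\ \sigma_2V_2[\sigma_2]\ \oplus\ \sigma_1\sigma_2W[\sigma_1,\sigma_2].$$
This is a ring between $B$ and $B[1/\Delta]$. It is finitely generated, because $W[\sigma_1,\sigma_2]$ is a finite module over the subring $V[\sigma_1,\sigma_2]$ of $A$.

Suppose that $r\in W[\sigma_1,\sigma_2]$ is homogeneous of degree $i$ in the $\sigma$'s, and that $cr=(\sigma_1+\sigma_2)r\in A$. Then the coefficient of $\sigma_1^i$ in $r$ lies in $V_1$, and that of $\sigma_2^i$ lies in $V_2$. Thus $r\in A$, where for $i=0$ we use the claim. Hence $A/cA$ embeds in the domain $W[\sigma_1,\sigma_2]/(c)$, which proves (1).

Statement (2) follows from the defining relation of $V$ and the identity
$$cw^q=\big(\sigma_1b_1^q+\sigma_2(b_1')^q\big)f^q+\big(\sigma_1b_2^q+\sigma_2(b_2')^q\big)g^q.$$
For (3), project $A$ onto $V$, and then factor out $f,g,b_1^n,b_2^n,\tau^n$.
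\end{proof}

Infinitely many of these singularities can be assembled into one Noetherian ring. The method is that of Nagata \cite[Appendix, Example 1]{Na} and Hochster \cite{Ho}, except that here the singularities share four of their coordinates.

\begin{prop}\label{base}
Let $k$ be an uncountable field, and let $\Lambda=k[u,u',v]$. Let $(\alpha_m,\alpha_m',\beta_m)$, $m\ge1$, be points of $k^3$ with distinct first coordinates, such that each nonzero element of $\Lambda$ vanishes at only finitely many of them. Set
$$f_m=u-\alpha_m,\qquad g_m=u'-\alpha_m',\qquad w_m=v-\beta_m,$$
and let $n_m$ be powers of $p$. Then there is a Noetherian domain $E\supseteq\Lambda$, with a prime element $c$ and with maximal ideals $\p_1,\p_2,\dots$ and no others, such that:
\begin{itemize}
\item[(1)] $E_{\p_m}$ has dimension $7$ and is essentially of finite type over a field $\kappa_m\supseteq k$.
\item[(2)] Each element of $E\setminus cE$ lies in only finitely many $\p_m$.
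\item[(3)] In $E_{\p_m}$ we have $cw_m^q\in(f_m^q,g_m^q)$ for all $q$, and $w_m^q\in(f_m^q,g_m^q)$ for all $q\geq n_m$.
\item[(4)] There is a local $k[w_m]$-algebra homomorphism $E_{\p_m}\to\kappa_m[w_m]/(w_m^{n_m})$ that kills $f_m$, $g_m$ and $c$.
\end{itemize}
\end{prop}

\begin{proof}
Let $B$ be the polynomial ring over $\Lambda$ in a variable $c$ and in triples of variables $\mathbf T_m$, $m\geq1$. Apply Lemma~\ref{singularity} to $k[f_m,g_m,w_m,c,\mathbf T_m]$ and $n_m$ to obtain $A_m$ and $\Delta_m$. Let $\m_m$ be the kernel of the map $A_m\to k$ given by part (3) of the lemma. Let $E_m$ be the localization of $A_m[\mathbf T_j:j\ne m]$ at the prime generated by $\m_m$. With $\kappa_m=k(\mathbf T_j:j\neq m)$, the ring $E_m$ has residue field $\kappa_m$ and has the properties in (1), (3) and (4).

Define $E=\bigcap_mE_m$ in the quotient field of $B$, and let $\p_m$ be the contraction of the maximal ideal of $E_m$. For $j\neq m$, the residue of $\Delta_j$ in $\kappa_m$ is nonzero because $\alpha_j\neq\alpha_m$. Thus $A_j\subseteq E_m$. It follows that $E$ contains every $A_j$, and hence that $E_{\p_m}=E_m$.

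By Lemma~\ref{singularity}(1), $c$ is prime in $E_m$, and the localization of $E_m$ at $cE_m$ is the discrete valuation ring $B_{cB}$. Therefore $cB_{cB}\cap E=\bigcap_m cE_m=cE$, and $c$ is prime in $E$.

To prove (2), write an element of $E\setminus cE$ as $r_1/r_2$ with $r_1,r_2\in B\setminus cB$. For almost all $m$, the polynomials $r_i$ do not involve $\mathbf T_m$. Their residues in $\kappa_m$ are then obtained by setting $c=0$ and evaluating the coefficients at $(\alpha_m,\alpha_m',\beta_m)$. By hypothesis these residues are nonzero for almost all $m$.

Next let $\mathfrak a$ be an ideal contained in no $\p_m$. Choose $r\in\mathfrak a\setminus cE$. By (2) and prime avoidance, there is an $r'\in\mathfrak a$ outside every $\p_m$ that contains $r$. For each $m$, at most one $\lambda\in k$ satisfies $r+\lambda r'\in\p_m$. As $k$ is uncountable, some $r+\lambda r'$ is a unit in every $E_m$, and so $\mathfrak a=E$. Thus every maximal ideal is among the $\p_m$. These primes all have height $7$, so they are all maximal.

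Finally, any nonzero ideal of $E$ has the form $c^i\mathfrak a$, where $\mathfrak a$ contains an element $r\notin cE$. The ring $E/rE$ has finitely many maximal ideals and Noetherian localizations, so it is Noetherian. Hence $\mathfrak a$ is finitely generated, and $E$ is Noetherian.
\end{proof}

\section{Failure of persistence}

Let $k$ be an uncountable algebraically closed field of characteristic $p$, and choose $s,t,t'\in k$ algebraically independent over $\Fp$. We apply Section 3 to the pair $(s,t)$, keeping its notation. We apply it again to the pair $(s,t')$, with the same $Q$, and mark the resulting objects with primes.

\begin{lem}\label{dense}
A nonzero polynomial in $k[u,u',v]$ vanishes at only finitely many of the points $(\alpha_m,\alpha_m',\beta_m)$.
\end{lem}

\begin{proof}
The points have coordinates in the perfect closure of $k_0=\Fp(s,t,t')$. By expanding the coefficients in a basis of $k$ over that field, we may assume that they lie in the perfect closure. After raising the polynomial to a power of $p$, we may assume that they lie in $k_0$.

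By Proposition~\ref{family}(3) we have $k_0=k_0^p(t,t',\gamma_m)$. Since $[k_0:k_0^p]=p^3$, the elements $t,t',\gamma_m$ form a $p$-basis of $k_0$. Their $Q^m$th roots are $\alpha_m,\alpha_m',\beta_m$. Hence the monomials in these roots with all exponents less than $Q^m$ are linearly independent over $k_0$. So the polynomial does not vanish at the $m$th point once $Q^m$ exceeds its degree.
\end{proof}

\begin{thm}\label{main}
For every prime $p$ there exist a Noetherian domain $R$ of characteristic $p$ and finite Krull dimension, a prime element $c$, an ideal $I$ and an element $y$ of $R$ such that the following hold, with $S=R/cR$.
\begin{itemize}
\item[(1)] Every local ring of $R$ is essentially of finite type over a field. In particular, $R$ and $S$ are locally excellent.
\item[(2)] $y\in I^*$.
\item[(3)] The image of $y$ lies in $(IS_\p)^*$ for every prime ideal $\p$ of $S$.
\item[(4)] The image of $y$ does not lie in $(IS)^*$.
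\end{itemize}
\end{thm}

\begin{proof}
For each $m$, choose $q_m=Q^{m+2i}$ with $Q^{2i}>(m+1)Q^2$. By Lemma~\ref{dense} we may apply Proposition~\ref{base} to our points, with $n_m=pq_m$, to obtain $E$ and $c$. Set
$$R_0=D\otimes_kD'\otimes_kE,\qquad \mathcal M=(M\otimes_kM')\otimes_{k[u,u']}E,\qquad \omega=(\mu+v\nu)\otimes\nu'\in\mathcal M.$$
Since $k$ is algebraically closed, $R_0$ and $S_0=R_0/cR_0$ are domains. Let $R=R_0[Z]$, $I$ and $y$ be obtained from $\mathcal M$ and $\omega$ as in (2.2). Then $c$ is prime in $R$. The ring $R$ is finitely generated over $E$, so it is Noetherian of finite dimension and satisfies (1).

Let $q$ be a power of $Q$, and put $\eta_q=X\nu^q\otimes X'(\nu')^q$. We have $\mu+v\nu=(\mu+\beta_m\nu)+w_m\nu$. Hence Proposition~\ref{family}(1), applied to both factors, gives
\begin{equation}\label{key}
XX'\omega^q=w_m^q\eta_q,\qquad f_m^q\eta_q=g_m^q\eta_q=0\qquad\text{in }\mathcal M^{(q)}\otimes_EE_{\p_m}.
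\end{equation}

(2) By \eqref{key} and Proposition~\ref{base}(3), the element $cXX'\omega^q$ vanishes at every maximal ideal of $E$, and so is zero. Thus $cXX'y^q\in I^{[q]}$ for all powers $q$ of $Q$. Taking Frobenius powers gives $(cXX')^Qy^q\in I^{[q]}$ for all powers $q$ of $p$.

(3) In the same way, $XX'\omega^q$ vanishes over $E_{\p_m}$ for all powers $q\geq n_m$ of $Q$. Every $S_\p$ is an algebra over some $E_{\p_m}$, and $XX'\neq0$ in $S$. So $(XX')^Q$ is a multiplier in $S_\p$.

(4) Suppose that $y\in(IS)^*$. By (2.2) there is a nonzero $d\in S_0$ that annihilates $\omega^q$ in $\mathcal M^{(q)}/c\mathcal M^{(q)}$ for all $q\geq q_0$, for some $q_0$. The domain $S_0$ is finite over the polynomial ring $(E/cE)[X,Y,X',Y']$. After replacing $d$ by a nonzero multiple, we may assume that it lies in this polynomial ring. By Proposition~\ref{base}(2), we can choose $m$ such that $m\geq\deg d$, $q_m\geq q_0$, and some coefficient of $d$ lies outside $\p_m/cE$.

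Put $q=q_m$. Change base along the map $E/cE\to\kappa_m[w_m]/(w_m^{q+1})$ given by Proposition~\ref{base}(4). The module $\mathcal M^{(q)}$ becomes
$$\frac{M^{(q)}}{f_mM^{(q)}}\otimes_k\frac{(M')^{(q)}}{g_m(M')^{(q)}}\otimes_k\frac{\kappa_m[w_m]}{(w_m^{q+1})}.$$
Let $\bar d\in\kappa_m[X,Y,X',Y']$ be the image of $d$ modulo $w_m$, which is nonzero. By \eqref{key},
$$0=dXX'\omega^q=w_m^q\,\bar dXX'\big(\nu^q\otimes(\nu')^q\big).$$
By Proposition~\ref{family}(2), multiplication into $\nu^q$ and into $(\nu')^q$ is injective on polynomials of degree at most $m+1$. The tensor product of these two $k$-linear maps with the inclusion $\kappa_mw_m^q\subseteq\kappa_m[w_m]/(w_m^{q+1})$ is again injective. Hence $\bar dXX'=0$, a contradiction.
\end{proof}

\begin{rem}
The ring $R$ is universally catenary and has geometrically regular formal fibers, but it is not J-2. Indeed, $E/cE$ is a homomorphic image of $R$. In its localization at $\p_m$, the element $w_m$ lies in the Frobenius closure of $(f_m,g_m)$ but not in the ideal. So $E/cE$ is singular at all of its maximal ideals, and these form a dense set.
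\end{rem}

\section{Local Nagata rings}

We now keep the J-2 property and weaken the condition on formal fibers from geometrically regular to geometrically reduced. The notation of this section is independent of the previous ones. Let $K$ be a field of characteristic $p$ with $[K:K^p]$ uncountable. We begin with a family of curves in which two nodes collide to form a triple point.

\begin{lem}\label{seed}
There are a two-dimensional local domain $(A,\m)$, essentially of finite type over $K$ and with residue field $K$, an ideal $J$, and nonzero elements $c,x\in\m$ such that:
\begin{itemize}
\item[(1)] $K[c]\to A$ is flat with geometrically reduced fibers.
\item[(2)] $A/cA$ is a domain with completion $A'=K[[x_1,x_2,x_3]]/(x_1x_2,x_1x_3,x_2x_3)$.
\item[(3)] $cx^q\in J^{[q]}$ for all $q$, but $x\notin J+cA$.
\end{itemize}
\end{lem}

\begin{proof}
Let $O=K[c]_{(c)}$, and choose distinct nonzero $\lambda,\mu\in K$. By the {\it values} of $h\in O[s]$ we mean $(h(\lambda),h(0),h(c),h(\mu))$. By the Chinese remainder theorem, every element of $O^4$ whose middle entries are congruent modulo $c$ occurs in this way. Define
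$$A_1=\{h:h(\lambda)=h(0)\},\qquad A_2=\{h:h(c)=h(\mu)\},\qquad A_0=A_1\cap A_2.$$
Let $g=(s-\lambda)s(s-c)(s-\mu)$. Then $gO[s]\subseteq A_0$, and $A_0$ is finite over $O[g]$. Since $O[s]/A_0\cong O^2$, we have
$$A_0/cA_0=\{h\in K[s]:h(\lambda)=h(0)=h(\mu)\}.$$
Let $A$ be the localization of $A_0$ at the point where these three points are glued. Then (2) holds. Statement (1) holds because $A$ is torsion-free over $K[c]$ and its two fibers are subalgebras of $K(s)$ and $K(c,s)$.

Choose $h_1,h_2,c_1\in O[s]$ with values $(1,1,1,0)$, $(0,1,1,1)$ and $(c,c,0,0)$, and let $c_2=c-c_1$. Then $h_i\in A_i$ and $c_iA_i\subseteq A_0$. With $J=(gh_1,gh_2)A$ and $x=gh_1h_2$, we have
$$cx^q=(c_1h_1^q)(gh_2)^q+(c_2h_2^q)(gh_1)^q\in J^{[q]}.$$
If $x\in J+cA$, then $h_1h_2=r_1h_1+r_2h_2$ in $K(s)$, with $r_1,r_2\in A/cA$. Evaluating at $\lambda$ and $\mu$ shows that $r_1$ and $r_2$ vanish at the glued point. Evaluating at $0$ then gives $1=0$.
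\end{proof}

We pass to a ring with completion $\widehat A[[t]]$ by intersecting with a polynomial ring in which $t$ has been inverted, as in \cite{HRS,HRW}. The idea of obtaining tightly closed ideals by keeping all multipliers inside a prime of the generic formal fiber is due to Loepp and Rotthaus \cite{LR}; see also \cite{LS}.

\begin{thm}\label{local}
For every prime $p$ there is a three-dimensional Cohen--Macaulay local UFD $R$ of characteristic $p$, with a prime element $c$, such that:
\begin{itemize}
\item[(1)] $R$ is J-2 and has geometrically reduced formal fibers. Hence it is a Nagata ring.
\item[(2)] $S=R/cR$ is $F$-regular.
\item[(3)] $I^*S\not\subseteq IS$ for some ideal $I$ of $R$.
\end{itemize}
\end{thm}

\begin{proof}
Let $A$ be as in Lemma~\ref{seed}, and write it as a localization of $K[a_1,\dots,a_n]$ with $a_i\in\m$. Let $T$ be the localization of $A\otimes_KK[[t]]$ at $(\m,t)$. It is an excellent local ring with completion $\widehat A[[t]]$.

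Since $[K:K^p]$ is uncountable, the module of differentials $\Omega_{K((t))/K(t)}$ has infinite dimension \cite[Lemma 7.5(2)]{Ol}. Choose $\tau_1,\dots,\tau_n\in tK[[t]]$ whose differentials are linearly independent. The extension $K((t))/K(t)$ is separable. Hence the $\tau_i$ are algebraically independent over $K(t)$, and $K((t))$ is separable over $K(t,\tau_1,\dots,\tau_n)$ \cite[Theorems 26.6 and 26.8]{Ma}.

Set $z_i=a_i+\tau_i$ and $B=K[t,c,z_1,\dots,z_n]$, which is a polynomial ring. Consider the maps
\begin{equation}\label{chain}
B_t\longrightarrow A[t^{\pm1},z_1,\dots,z_n]=A[t^{\pm1},\tau_1,\dots,\tau_n]\longrightarrow T_t\longrightarrow\widehat T_t.
\end{equation}
The first is a base change of $K[c]\to A$. The second is regular by the separability just noted, and the third is regular since $T$ is excellent. So all three are flat, and the composite has geometrically reduced fibers \cite[6.8.3]{EGA}.

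Let $R$ be the localization of $B_t\cap T$ at the contraction of the maximal ideal of $T$. Then $R_t$ is a localization of $B_t$, and $t^iT\cap R=t^iR$ for all $i$. The map $R\to T/tT=A$ is surjective because $z_i\mapsto a_i$. Thus $R/t^iR\cong T/t^iT$ for all $i$.

It follows that the functors $\operatorname{Tor}^R_j(-,T)$, $j>0$, vanish on modules killed by $t$, and hence on all $t$-power torsion modules. By \eqref{chain} they also vanish on $R_t$-modules. For any $R$-module $N$, the kernel and cokernel of $N\to N_t$ are $t$-power torsion, so these functors vanish identically. Therefore $T$ is faithfully flat over $R$, and $R$ is Noetherian with completion $\widehat A[[t]]$. In particular, $R$ is Cohen--Macaulay of dimension three. Since $t$ is prime and $R_t$ is a UFD, so is $R$ \cite[Theorem 20.2]{Ma}.

The ring $S$ embeds in $T/cT$, so $t$ is a nonzerodivisor on $S$. As $S_t$ is a localization of $B/cB$, the ring $S$ is a domain. Moreover, the kernel of $B\to T/\m T=K[[t]]$ is $cB$, since the $\tau_i$ are algebraically independent over $K(t)$. Hence
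\begin{equation}\label{inject}
S\longrightarrow\widehat S=A'[[t]]\longrightarrow K[[t]]\quad\text{is injective.}
\end{equation}

(1) At a prime containing $t$, the formal fiber of $R$ is a formal fiber of $A$. At any other prime it is a fiber of \eqref{chain}. So the formal fibers are geometrically reduced, and $R$ is Nagata \cite[7.6.4]{EGA}. A domain finite over $R$ is either finite over $A$, or becomes essentially of finite type over $K$ once the nonzero element $t$ is inverted. In both cases it has a nonempty regular open subset. Thus $R$ is J-2 \cite[6.12.4]{EGA}.

(2) For each $q$ there is an additive map $\phi:A'\to A'$ with $\phi(1)=1$ and $\phi(r^qr')=r\phi(r')$. To construct it, choose such a map on $K$ and apply it to coefficients, taking $q$th roots of the monomials that are $q$th powers and discarding the others.

Let $d=\sum d_it^i$ be a nonzero element of $S$. By \eqref{inject}, some $d_v$ is a unit of $A'$. For $q>v$ define $\psi:\widehat S\to\widehat S$ by
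$$\psi\Big(\sum_ir_it^i\Big)=\sum_{j\geq0}\phi(d_v^{-1}r_{v+jq})t^j.$$
Then $\psi(r^qr')=r\psi(r')$, and $\psi(d)$ is a unit. So if $\mathfrak b$ is an ideal of $S$ and $r\in S$ satisfies $dr^q\in\mathfrak b^{[q]}$ for a single $q>v$, then $r\in\mathfrak b\widehat S\cap S=\mathfrak b$. If this relation holds only in a localization $W^{-1}S$, then $d(wr)^q\in\mathfrak b^{[q]}$ for some $w\in W$, and so $wr\in\mathfrak b$. Hence $S$ is $F$-regular.

(3) Let $I$ be the preimage of $J$ under $R\to A$, and let $y\in R$ lift $x$. Then $IT=(J,t)T$ and $y-x\in tT$. By Lemma~\ref{seed}(3), we have $cy^q\in I^{[q]}T\cap R=I^{[q]}$ for all $q$, while $y\notin I+cR$.
\end{proof}

\begin{rem}
Tight closure persists along every homomorphism of Noetherian rings $R\to S$ with $\dim R\leq2$. To see this, reduce modulo minimal primes to the case of domains. Persistence is clear for injective maps, so we may assume that $S=R/\p$ with $\p\neq0$. Then $\dim S\leq1$, and the normalization $\overline S$ is a Dedekind domain or a field. The image of an element of $I^*$ is integral over $IS$, so it lies in $I\overline S$. It then lies in $IS'$ for some finite birational extension $S'$ of $S$, and any nonzero element of the conductor of $S'$ is a multiplier.
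\end{rem}

\end{document}
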